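\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}

\title[Localization with long-range correlations]{Anderson localization for Gaussian and speckle potentials with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $-\Delta+V$ on $\R^d$, where $V$ is a stationary Gaussian field, or plus or minus the squared modulus of one (a speckle potential). Localization at low energies is known for Gaussian potentials whose covariance has compact support, or is nonnegative and decays like a large power of the distance. We prove that any power suffices, with no condition on the sign of the covariance or on the spectral measure. In every dimension, the low-lying spectrum is pure point, the eigenfunctions decay exponentially, and strong dynamical localization holds. The result covers band-limited potentials and monochromatic random waves.
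\end{abstract}

\maketitle

\section{Introduction}

A quantum particle of low energy is expected to be trapped by a random potential. Among the most natural random potentials are Gaussian fields and their squares, which arise whenever many waves with independent phases are superposed. Such fields are often band-limited. They are then analytic, and their correlations oscillate and decay slowly. The standard proofs of localization, on the other hand, need distant regions to be nearly independent.

\subsection{Background}

Localization in dimension $d\ge2$ was first proved on the lattice, by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS}, later simplified by von Dreifus and Klein \cite{DK1}. Combes and Hislop \cite{CH} and Klopp \cite{Kl} treated continuous alloy-type potentials. The bootstrap analysis of Germinet and Klein \cite{GK} gives strong dynamical localization for a wide class of models that are independent at a distance.

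Correlated lattice potentials were considered by von Dreifus and Klein \cite{DK2} and by Aizenman and Molchanov \cite{AM}. They require the potential at a site to remain random when its other values are given. Kirsch, Stollmann and Stolz \cite{KSS} allowed continuous alloy-type potentials with tails decaying like a sufficiently large power.

The case of a \emph{Gaussian} potential on $\R^d$ was taken up by Fischer, Leschke and M\"uller \cite{FLM}. They proved that the spectrum is pure point at sufficiently negative energies, and at given negative energies for weak disorder. Their covariance is nonnegative and decays like a power larger than a multiple of $d$, and they also assume strong mixing or a moving-average representation with a nonnegative kernel. Ueki \cite{Ue} obtained exponential and dynamical localization for compactly supported covariances. Wegner estimates for certain covariances of changing sign are due to Veseli\'c \cite{Ve}.

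None of these results applies to the process with covariance $\frac{\sin x}{x}$, the scaling limit of random trigonometric polynomials, or to its analogues in higher dimensions. Such a field is determined by its restriction to any open set, so it is not strongly mixing. The monochromatic random wave, whose spectral measure is uniform on a sphere, does not even have a moving-average representation. Muirhead \cite{M1,M2} discusses the same obstacles in percolation theory.

Nor do these results apply to \emph{speckle} potentials $V=\pm|f|^2$, where $f$ is a band-limited complex Gaussian field. Laser speckle is the disorder with which localization of matter waves was observed in one and in three dimensions \cite{Bi,Ko,Je}. For $d\ge2$ we know of no earlier proof of localization, in any energy interval, for band-limited Gaussian or speckle potentials. In this paper we give one.

\subsection{Statement of results}

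Let $d\ge1$, and let $f=(f_1,\dots,f_p):\R^d\to\R^p$ be a centred stationary Gaussian field with $\E f_1(0)^2>0$. We assume that for some $0<\beta\le1$ and $C_0>0$,
\begin{equation}\label{eq:hyp}
|\E f_a(0)f_b(x)|\le C_0(1+|x|)^{-\beta},\qquad \E|f(x)-f(0)|^2\le C_0|x|^{\beta}
\end{equation}
for all $x,a,b$. We take $f$ continuous. Almost surely $|f(x)|=O(1+|x|)$, so for each potential $V$ below the operator $H=-\Delta+V$ is essentially self-adjoint on $C_c^\infty(\R^d)$ \cite[Theorem X.38]{RS}.

Let $\chi_y$ be the indicator of the unit cube centred at $y\in\Z^d$. We say that $H$ is \emph{localized} in an interval $I$ if the following two statements hold.
\begin{enumerate}
\item Almost surely the spectrum of $H$ in $I$ is pure point, and every eigenfunction $\psi$ with eigenvalue in $I$ satisfies $\|\chi_y\psi\|\le C_\psi e^{-c|y|}$, with a deterministic $c>0$.
\item For every $s>0$,
\[
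\E\sup_{t\in\R}\big\|(1+|x|)^s e^{-itH}1_I(H)\chi_0\big\|<\infty .
\]
\end{enumerate}

\begin{theorem}\label{thm:neg}
Assume \eqref{eq:hyp}, and let $V=gf_1$ or $V=-g|f|^2$. For every $\kappa>0$ there is a constant $M$, depending only on $\kappa$ and the law of $f$, such that for every $0<g\le1$ the operator $H$ is localized in $(-\infty,-\kappa-gM]$.
\end{theorem}

Taking $g=1$ gives localization at low energies for any strength of disorder, since a constant factor may be absorbed in $f$. Letting $g$ be small gives localization below any prescribed negative energy.

A repulsive speckle potential has no deep wells, and its spectrum starts at zero. Here we have the following result.

\begin{theorem}\label{thm:pos}
Assume \eqref{eq:hyp}, and let $V=|f|^2$. There exists $E_0>0$ such that $H$ is localized in $(-\infty,E_0]$.
\end{theorem}

Condition \eqref{eq:hyp} holds when the spectral measure is uniform on a ball, an annulus or a cube, or on a sphere with $d\ge2$. It also holds for the covariances $(1+\|x\|_2^2)^{-b}$ with any $b>0$. A complex field is the case $p=2$. We make no claim about higher energies, or about covariances that decay more slowly than every power.

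\begin{remark}
The intervals above do contain spectrum. By ergodicity and Weyl's criterion, $\spec H$ almost surely contains the spectrum of the operator obtained on replacing $f$ by a given function $h$ from its Cameron--Martin space. The choice $h=0$ gives $[0,\infty)$. In Theorem \ref{thm:neg}, the functions $h=-t\,\E[f_1(0)f(\cdot)]$ with $t>0$ give every negative number as the bottom of the spectrum.
\end{remark}

\subsection{Plan of the paper}

In section \ref{sec:box} we approximate the field in a box by a finite-dimensional one, and state our main estimate, Proposition \ref{prop:joint}. Section \ref{sec:decay} contains the deterministic part of the multiscale analysis. Both theorems are deduced in section \ref{sec:proof}, and Proposition \ref{prop:joint} is proved in section \ref{sec:joint}. A small-ball estimate is left to the appendix.

\subsection{On the proof of Theorems \ref{thm:neg} and \ref{thm:pos}}

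One step of our proof resembles the way in which Granville and Wigman \cite{GW}, following Malevich \cite{Ma} and Cuzick \cite{Cu}, deal with the covariance $\frac{\sin x}{x}$ in their central limit theorem for zeros. They cut the covariance off at long range, apply a theorem that needs independence to the resulting process, and then bound the cost of the cut.

We too cut off the covariance, between the boxes of a multiscale analysis. But the cost cannot be paid as an additive error in the potential. We have to locate eigenvalues with a precision much finer than that error, and this is why approximation arguments such as those of \cite{FLM,KSS} need fast decay. Instead we make the cut only for the principal components of the field in each box, and pay a factor $2$ per box in the probability density (Lemma \ref{lem:cut}). The remaining dependence between the boxes is kept exactly. It is harmless, because dilating the principal components in one box moves the eigenvalues of that box much faster than those of the others. This gives a Wegner estimate that holds jointly for any number of well separated boxes of different sizes, with arbitrarily narrow windows (Lemma \ref{lem:wegner}).

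Several ingredients are borrowed. Dilating the potential to obtain a one-box Wegner estimate at negative energies is due to Klopp \cite{Kl}; see also \cite{HK,Ue}. Replacing an induction on probabilities by a sum over trees is familiar in dependent percolation, for instance from \cite{Ra}. The argument of section \ref{sec:decay} is a version of Chulaevsky's radial descent \cite{Ch}, and the passage from two-box estimates to localization follows \cite{DK1,GK}.

\section{The field in a box}\label{sec:box}

\begin{notation}
For a point $x\in\R^d$ we write $|x|$ for its maximum norm, and distances refer to this norm. For values of $f$ and for gradients, $|\cdot|$ is Euclidean. For $x\in\Z^d$ and an integer $r\ge0$ put
\[
\Lambda_r(x)=\{y\in\R^d:|y-x|<r+\tfrac12\}.
\]
We call $\Lambda_0(x)$ a \emph{cell}. The Dirichlet restriction of $H$ to a cube $\Lambda$ is $H_\Lambda$. We use $A\ll B$ for $A\le CB$, with $C$ depending only on $d$ and the law of $f$.
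\end{notation}

\subsection{Principal components}

Write $f_a(y)=W(v_{y,a})$, where $W$ is an isonormal Gaussian process on a real Hilbert space $\mathcal H$. Put $\sigma=\max_a\|v_{0,a}\|$. For $z\in\mathcal H$ define the continuous function
\[
\hat z(y)=(\langle z,v_{y,a}\rangle)_{a\le p}.
\]
We say that $h\in\mathcal H$ has \emph{mass at most $m$ in $B$} if $h=\sum_jc_jv_{y_j,a_j}$ with $y_j\in B$ and $\sum|c_j|\le m$. Set
\[
\nu=d(1+5/\beta)+3.
\]

\begin{lemma}\label{lem:pc}
For $L$ large and $B=\Lambda_L(x)$ there is a subspace $P_B\subset\mathcal H$, with orthogonal projection $\Pi_B$, such that
\begin{enumerate}
\item $1\le\dim P_B\le L^\nu$;
\item $\|(1-\Pi_B)v_{y,a}\|\le L^{-2}$ for all $y\in B$ and all $a$;
\item every unit vector of $P_B$ has mass at most $L^\nu$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be an $L^{-5/\beta}$-net in $B$ with $\#\Gamma\ll L^{\nu-3}$. Let $P_B$ consist of the vectors $\sum_{y\in\Gamma,a}c_{y,a}v_{y,a}$ for which $c$ lies in the span of the eigenvectors of the Gram matrix of $(v_{y,a})_{y\in\Gamma,a\le p}$ with eigenvalue at least $L^{-5}$.

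For $y\in\Gamma$ we have $\|(1-\Pi_B)v_{y,a}\|^2\le L^{-5}$. Passing to a general point of $B$ adds $O(L^{-5/2})$ to the norm, by \eqref{eq:hyp}. This proves (2), and shows that $P_B\ne0$. Clearly $\dim P_B\le p\,\#\Gamma$. A unit vector of $P_B$ has $\|c\|_2\le L^{5/2}$, and (3) follows from the Cauchy--Schwarz inequality.
\end{proof}

Let $X_B=\sum_jW(e_j)e_j$, where $(e_j)$ is an orthonormal basis of $P_B$. Then
\[
f=\hat X_B+R_B,\qquad R_{B,a}(y)=W\big((1-\Pi_B)v_{y,a}\big).
\]

\subsection{The scales}

Fix an integer $\alpha$ with $(\alpha-1)\beta\ge4\nu+13$, and put
\[
n=4\alpha,\qquad A_0=20\alpha(d+2)(\nu+3).
\]
In Theorem \ref{thm:neg} we may assume that $\kappa\le1$. Let $L_0$ be a large integer, depending only on $\kappa$ and the law of $f$. Every inequality below that holds for all large $L$ is assumed to hold for $L\ge L_0$. Define
\[
L_{k+1}=L_k^\alpha,\qquad D_k=L_k^{\alpha-1}.
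\]
A \emph{box of level $k$} is a cube $\Lambda_{L_k}(x)$.

In the appendix we define a nondecreasing integer-valued function $N(L)\le\log L$, depending only on the law of $f$, which tends to infinity. We take $L_0$ so large that $N(L_0)\ge200A_0$, and set
\[
A_k=\min\big(2A_{k-1},\,N(L_k)/200\big)\quad(k\ge1),\qquad \eta_k=L_k^{-A_k}\quad(k\ge0).
\]
Then $A_k$ is nondecreasing and tends to infinity, and
\begin{equation}\label{eq:eta}
\eta_{k}^{2\alpha}\le\eta_{k+1}\le\eta_k,\qquad \eta_k\ge e^{-(\log L_k)^2}.
\end{equation}

\subsection{Singular boxes}

For a box $B$ of level $k$, with $L=L_k$, put
\[
q_B=\begin{cases}
\sigma^{-1}\max_a\sup_B|f_a|,&k=0,\\[2pt]
\max\big(L^{-\nu}\|X_B\|,\ L^2\max_a\sup_B|R_{B,a}|\big),&k\ge1.
\end{cases}
\]
We call $B$ \emph{wild} if $q_B>L^{1/2}$. We call it \emph{flat} if, in one of its cells, $|f_1|<L^{-1/4}$ on a set of measure greater than $1/2$. A box that is neither wild nor flat is \emph{tame}.

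On a tame box of level $k\ge1$ we have
\begin{equation}\label{eq:tame}
\|X_B\|\le L^{\nu+1/2},\qquad |R_{B,a}|\le L^{-3/2},\qquad |V|\le L^{2\nu+2}.
\end{equation}
By Poincar\'e's inequality there is $c_*=c_*(d)\in(0,1]$ such that
\[
c_*\int_{\Lambda_0(0)}|\phi|^2\le\int_{\Lambda_0(0)}|\nabla\phi|^2+\int_S|\phi|^2
\]
whenever $S\subset\Lambda_0(0)$ has measure at least $1/2$. Summing over cells, we see that if $\Lambda_L(x)$ is not flat, then
\begin{equation}\label{eq:poincare}
-\Delta+L^{1/2}|f|^2\ge c_*\quad\text{as forms on }H_0^1(\Lambda_r(x)),\quad r\le L.
\end{equation}

We now fix the energy
\[
E_0=\begin{cases}-\kappa-gL_0^2&\text{in Theorem \ref{thm:neg}},\\[2pt]
\frac12c_*L_0^{-1/2}&\text{in Theorem \ref{thm:pos}}.\end{cases}
\]
For a tame box $B$ of level $0$ we have $V\ge-gL_0^2$ on $B$ in the first case, and $H_B\ge c_*L_0^{-1/2}$ in the second. In both cases,
\begin{equation}\label{eq:initial}
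H_B\ge E_0+L_0^{-1}.
\end{equation}

A box $\Lambda_{L_k}(x)$ of level $k\ge1$ is \emph{$E$-resonant} if
\[
\dist\big(E,\spec H_{\Lambda_r(x)}\big)\le2\eta_k\quad\text{for some integer }1\le r\le L_k.
\]
Boxes of level $0$ are never called resonant. A box is \emph{$E$-singular} if it is wild, flat or $E$-resonant.

Consider boxes $B_1,\dots,B_J$ of levels $k_1,\dots,k_J$, and write $\ell_i=L_{k_i}$. The family is \emph{sparse} if for every $i$,
\begin{equation}\label{eq:sparse}
\sum_{j\ne i}(\ell_i\ell_j)^{2\nu+6}\dist(B_i,B_j)^{-\beta}\le1 .
\end{equation}
The following estimate takes the place of independence.

\begin{proposition}\label{prop:joint}
For every sparse family and every $E\le E_0$,
\[
\P(B_1,\dots,B_J\text{ are all $E$-singular})\le\prod_{i=1}^J\eta_{k_i}^{4/5}.
\]
\end{proposition}

Its proof is given in section \ref{sec:joint}.

\section{Decay of solutions}\label{sec:decay}

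By a \emph{solution at energy $E$} we mean a function $u\in L^2_{\rm loc}(\R^d)$ with $(-\Delta+V-E)u=0$ in the sense of distributions. As $V$ is continuous, $u\in H^2_{\rm loc}$. Put
\[
[u]_r(x)=\max\{\|\chi_yu\|:\ y\in\Z^d,\ |y-x|\le r\}.
\]

A box of level $0$ is \emph{$E$-bad} if it is $E$-singular. A box of level $k\ge1$ is \emph{$E$-bad} if it is $E$-singular, or if it contains $n$ $E$-bad boxes of level $k-1$ whose centres are at mutual distances at least $D_{k-1}$. All other boxes are \emph{$E$-good}. Set $\gamma=\frac18L_0^{-1/2}$.

\begin{proposition}\label{prop:decay}
Let $E,E'\le E_0$ with $|E-E'|\le\eta_k$. If $\Lambda_{L_k}(x)$ is $E'$-good, then every solution at energy $E$ satisfies
\begin{equation}\label{eq:regular}
[u]_0(x)\le e^{-\gamma L_k}[u]_{L_k}(x).
\end{equation}
\end{proposition}

We need two standard local estimates.

\begin{lemma}\label{lem:local}
Let $u$ be a solution at energy $E$, and let $\Lambda=\Lambda_r(x)$ with $r\ge3$.
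\begin{enumerate}
\item If $H_\Lambda\ge E+\mu^2$ with $0<\mu\le1$, then
\[
[u]_0(x)\ll\mu^{-1}r^{d/2}e^{-\mu r/2}[u]_r(x).
\]
\item If $\dist(E,\spec H_\Lambda)\ge\eta$, and $E-V\le b$ on $\Lambda$ with $b\ge1$, then
\[
[u]_{r-2}(x)\ll\eta^{-1}b^{1/2}r^{d/2}\max_{r-2\le|y-x|\le r}[u]_0(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a real Lipschitz function $\varphi$ vanishing outside $\Lambda$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int|\nabla(\varphi u)|^2+(V-E)|\varphi u|^2=\int|\nabla\varphi|^2|u|^2 .
\end{equation}
For (1), take $\varphi(y)=\zeta(y)e^{-\mu|y-x|/2}$, where $\zeta=1$ on $\Lambda_{r-1}(x)$, $\zeta=0$ outside $\Lambda$, and $|\nabla\zeta|\le1$. Then
\[
\mu^2\|\varphi u\|^2\le\tfrac12\mu^2\|\varphi u\|^2+2e^{-\mu(r-1/2)}\|u\|_{L^2(\Lambda)}^2,
\]
which yields the claim.

For (2), take a smooth $\zeta$ that equals $1$ on $\Lambda_{r-2}(x)$ and is supported in $\Lambda_{r-1}(x)$, with first and second derivatives $O(1)$. Then
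\[
\eta\|\zeta u\|\le\|(H_\Lambda-E)\zeta u\|=\|2\nabla\zeta\cdot\nabla u+u\Delta\zeta\|.
\]
Apply \eqref{eq:ibp} with $\varphi$ equal to $1$ on $\Lambda_{r-1}(x)\setminus\Lambda_{r-2}(x)$ and vanishing outside $\Lambda\setminus\Lambda_{r-3}(x)$. It shows that the right side is $\ll b^{1/2}\|u\|_{L^2(\Lambda\setminus\Lambda_{r-3}(x))}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Put $\gamma_0=2\gamma$ and $\gamma_k=\gamma_{k-1}\big(1-(4n+2)/L_{k-1}\big)$, so that $\gamma_k\ge\gamma$ for all $k$. We prove \eqref{eq:regular} with $\gamma_k$ in place of $\gamma$, by induction. The case $k=0$ follows from \eqref{eq:initial} and Lemma \ref{lem:local}(1) with $\mu=L_0^{-1/2}$.

Let $k\ge1$, and write $l=L_{k-1}$, $D=D_{k-1}$ and $L=L_k=lD$. Among the centres of the $E'$-bad boxes of level $k-1$ inside $\Lambda_L(x)$, choose a maximal $D$-separated set $\mathcal W$. It has fewer than $n$ points, and every such centre is at distance less than $D$ from $\mathcal W$.

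Call an integer $j\in[1,l-1]$ \emph{free} if $\big||w-x|-jD\big|\ge2D$ for all $w\in\mathcal W$. Each $w$ excludes at most four integers, so at least $l-4n$ are free.

Let $j$ be free and let $jD-2\le|y-x|\le jD$. Every box of level $k-1$ centred within distance $D-2l$ of $y$ lies in $\Lambda_L(x)$ and is $E'$-good. Since $\eta_k\le\eta_{k-1}$, we may apply the induction hypothesis $D/l-1$ times, starting from $y$. This gives
\[
[u]_0(y)\le e^{-\gamma_{k-1}(D-l)}[u]_{(j+1)D-2}(x).
\]
The box $\Lambda_L(x)$ is tame and not $E'$-resonant. So Lemma \ref{lem:local}(2) applies with $r=jD$, $\eta=\eta_k$ and $b=2L^{2\nu+2}$. By \eqref{eq:eta}, its prefactor is at most $e^{2(\log L)^2}\le e^{\gamma l}$, since $\gamma l\ge l^{1/2}/8$. Hence
\[
[u]_{jD-2}(x)\le e^{-\gamma_{k-1}(D-2l)}[u]_{(j+1)D-2}(x).
\]
If $j$ is not free, the same inequality holds trivially with factor $1$. We combine these inequalities for $1\le j\le l-1$. As $D\ge l^2$, we have $\gamma_{k-1}(D-2l)(l-4n)\ge\gamma_kL$, which completes the induction.
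\end{proof}

\section{Proof of Theorems \ref{thm:neg} and \ref{thm:pos}}\label{sec:proof}

We will show that $H$ is localized in $I=(-\infty,E_0]$. This gives Theorem \ref{thm:pos}, and Theorem \ref{thm:neg} with $M=L_0^2$.

\subsection{The estimate for two boxes}

Call $\Lambda_{L_k}(x)$ \emph{$E$-regular} if \eqref{eq:regular} holds for every solution at energy $E$.

\begin{proposition}\label{prop:two}
Let $k\ge1$ and $|x-y|\ge D_k$. There is an event $\Omega_k(x,y)$, of probability at least $1-\eta_k^{1/3}$, on which for every $E\in I$ at least one of $\Lambda_{L_k}(x)$ and $\Lambda_{L_k}(y)$ is $E$-regular.
\end{proposition}

\begin{proof}
A \emph{tree} rooted at a box $B$ of level $k$ is defined recursively. Either it consists of $B$ alone, which is then a leaf, or $k\ge1$ and it consists of $B$ together with trees rooted at $n$ boxes of level $k-1$ inside $B$, whose centres are $D_{k-1}$-separated. If $B$ is $E$-bad, then some tree rooted at $B$ has all its leaves $E$-singular.

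Give a leaf of level $j$ the weight $\eta_j^{4/5}$, and give a tree the product of the weights of its leaves. Let $w_k$ be the total weight of the trees rooted at a given box of level $k$. Then $w_0=\eta_0^{4/5}$, and
\[
w_k\le\eta_k^{4/5}+\big((3L_k)^dw_{k-1}\big)^n.
\]
We claim that $w_k\le\eta_k^{3/4}$. Indeed, $(3L_k)^d\le\eta_{k-1}^{-1/4}$ by the choice of $A_0$. By induction and \eqref{eq:eta}, the second term is therefore at most $\eta_{k-1}^{n/2}\le\eta_k$, and the claim follows.

Now take two trees rooted at $\Lambda_{L_k}(x)$ and $\Lambda_{L_k}(y)$, and regard the two roots as children of a formal vertex of level $k+1$. Fix a leaf. At most $n^h$ other leaves have their last common ancestor with it at level $h$. Such a pair of leaves has levels at most $h-1$, and is at distance at least $D_{h-1}/2$. The sum in \eqref{eq:sparse} is thus at most
\[
\sum_{h\ge1}n^hL_{h-1}^{4\nu+12}(D_{h-1}/2)^{-\beta}\le2\sum_{h\ge1}\frac{n^h}{L_{h-1}}\le1.
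\]
So the leaves of the two trees together form a sparse family. By Proposition \ref{prop:joint}, for each $E'\in I$,
\begin{equation}\label{eq:twobad}
\P\big(\Lambda_{L_k}(x)\text{ and }\Lambda_{L_k}(y)\text{ are both $E'$-bad}\big)\le w_k^2\le\eta_k^{3/2}.
\end{equation}

Put $T=L_k^{2\nu+2}+1$, and choose an $\eta_k$-net in $[-T,E_0]$ with at most $2T/\eta_k$ points. Let $\Omega_k(x,y)$ be the event that for every $E'$ in the net one of the two boxes is $E'$-good. By \eqref{eq:twobad}, its complement has probability at most $2T\eta_k^{1/2}\le\eta_k^{1/3}$.

On $\Omega_k(x,y)$, Proposition \ref{prop:decay} gives the conclusion for $-T\le E\le E_0$. Moreover one of the two boxes is tame. For $E<-T$ that box is $E$-regular, by \eqref{eq:tame} and Lemma \ref{lem:local}(1) with $\mu=1$.
\end{proof}

\subsection{Pure point spectrum}

Choose $t>0$ with $\E e^{-tV(0)}<\infty$, and put $\Phi(E)=\min(1,e^{-tE})$. We have
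\begin{equation}\label{eq:trace}
\E\tr\big(\chi_y\Phi(H)\chi_y\big)\le(4\pi t)^{-d/2}\,\E e^{-tV(0)}.
\end{equation}
For the potentials $\max(V,-m)$ this follows from the Feynman--Kac formula and Jensen's inequality. The corresponding operators converge to $H$ in the strong resolvent sense as $m\to\infty$, so Fatou's lemma gives \eqref{eq:trace}.

With $\omega(x)=(1+|x|)^{-d}$, it follows that $\tr(\omega\Phi(H)\omega)<\infty$ almost surely. We use the generalized eigenfunction expansion in the following form \cite{KKS}. If this trace is finite for a bounded, continuous and strictly positive $\Phi$, then for almost every $E$ with respect to the spectral measure of $H$ there is a nonzero solution $u$ at energy $E$ with $\omega u\in L^2$.

Since $A_k\to\infty$, the series $\sum_kL_{k+2}^d\eta_k^{1/3}$ converges. By the Borel--Cantelli lemma, the following holds almost surely for every $x\in\Z^d$: for all large $k$, the events $\Omega_k(x,y)$ occur for all $y$ with $D_k\le|y-x|\le L_{k+2}$.

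Let $u\neq0$ be a solution at an energy $E\in I$ with $\omega u\in L^2$, and choose $x$ with $[u]_0(x)>0$. As $[u]_r(x)=O(r^d)$, the box $\Lambda_{L_k}(x)$ is not $E$-regular when $k$ is large. Hence all the boxes $\Lambda_{L_k}(y)$ with $D_k\le|y-x|\le L_{k+2}$ are $E$-regular.

Every large $r=|y-x|$ lies in $[2D_k,L_{k+2}/2]$ for some large $k$. Applying \eqref{eq:regular} $\lfloor r/(2L_k)\rfloor$ times, starting from $y$, we obtain
\[
[u]_0(y)\le e^{-\gamma r/4}[u]_{2r}(x)=O(e^{-\gamma r/5}).
\]
Thus $u\in L^2$, and by essential self-adjointness $u$ is an eigenfunction of $H$. The spectral measure on $I$ is therefore carried by the countable set of eigenvalues. The same bound applies to every eigenfunction with eigenvalue in $I$. This proves the first part of localization.

\subsection{Dynamical localization}

Let $(\psi_j)$ be an orthonormal basis of the range of $1_I(H)$, consisting of eigenfunctions. Let $k\ge1$ and $D_k\le|y|<D_{k+1}$, and put $U=\Lambda_{L_k}(0)\cup\Lambda_{L_k}(y)$. On $\Omega_k(0,y)$,
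\[
\sup_t\|\chi_ye^{-itH}1_I(H)\chi_0\|\le\sum_j\|\chi_y\psi_j\|\,\|\chi_0\psi_j\|\le e^{-\gamma L_k}\sum_j\|\psi_j\|_{L^2(U)}^2 .
\]
By \eqref{eq:trace}, the last sum has expectation $O(L_k^d)$. Outside $\Omega_k(0,y)$ the left side is at most $1$. Its expectation is therefore $O(L_k^de^{-\gamma L_k}+\eta_k^{1/3})$. Since $|y|<L_k^{\alpha^2}$ and $A_k\to\infty$, this decays faster than any power of $|y|$. Summing over $y$ proves the second part of localization, and with it both theorems. \qed

\section{Proof of Proposition \ref{prop:joint}}\label{sec:joint}

\subsection{The basic setting}

Throughout this section $B_1,\dots,B_J$ is a sparse family, with centres $x_i$. Note that any subfamily is also sparse. We write $P_i,\Pi_i,X_i,q_i$ for the objects associated with $B_i$.

Say that $h\in\mathcal H$ is \emph{attached} to $B_i$ if it has mass at most $\ell_i^{2\nu+3}$ in $B_i$. By Lemma \ref{lem:pc}, the following vectors are attached to $B_i$:
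\begin{itemize}
\item every vector of $P_i$ of norm at most $\ell_i^{\nu+3}$;
\item the vectors $v_{y,a}$, $\sigma^{-1}v_{y,a}$ and $\ell_i^2(1-\Pi_i)v_{y,a}$, for $y\in B_i$.
\end{itemize}
If $h_j$ is attached to $B_j$ for every $j$, then \eqref{eq:hyp} and \eqref{eq:sparse} give
\begin{equation}\label{eq:cross}
\sum_{j\ne i}|\langle h_i,h_j\rangle|\le C_0L_0^{-3}\ell_i^{-3}\le\ell_i^{-3}\qquad\text{for every }i.
\end{equation}

\subsection{Wild boxes}

\begin{lemma}\label{lem:wild}
The probability that all the $B_i$ are wild is at most $\prod_ie^{-\ell_i/16}$.
\end{lemma}

\begin{proof}
We can write $q_i=\sup_{h\in S_i}W(h)$, where $S_i$ consists of vectors of norm at most $1$ attached to $B_i$. By \eqref{eq:hyp}, Lemma \ref{lem:pc} and Dudley's entropy bound \cite[Theorem 1.3.3]{AT}, we have $\E q_i\ll\sqrt{\log\ell_i}$. In particular $\E q_i\le\frac12\ell_i^{1/2}$.

Put $s=\sum\ell_i$. The variable $q=\sum\ell_i^{1/2}q_i$ is the supremum of the Gaussian variables $W(\sum\ell_i^{1/2}h_i)$ with $h_i\in S_i$. By \eqref{eq:cross} their variances are at most $2s$. If all the boxes are wild, then $q-\E q\ge s/2$. By the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}, this has probability at most $\exp(-(s/2)^2/(4s))=e^{-s/16}$.
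\end{proof}

\subsection{Cutting off the covariance}

In this subsection and the next, all levels $k_i$ are at least $1$. By \eqref{eq:cross}, for $z_i\in P_i$ we have $\|\sum z_i\|^2\ge\frac12\sum\|z_i\|^2$. The sum $P=P_1+\dots+P_J$ is therefore direct, though in general not orthogonal.

The component of $W$ in $P$ is a standard Gaussian vector in $P$. We write it as $\sum Z_i$ with $Z_i\in P_i$. Then
\[
f=f^\perp+\sum_i\hat Z_i,\qquad X_i=Z_i+\sum_{j\ne i}\Pi_iZ_j,
\]
where $f^\perp$ is a continuous field independent of $Z=(Z_i)$. We regard events concerning $f$ and the $X_i$ as sets of pairs $(f^\perp,Z)$.

Let $\P^{\rm cut}$ be the law under which $f^\perp$ keeps its distribution, while the $Z_i$ are standard Gaussian vectors in the spaces $P_i$, independent of each other and of $f^\perp$. This is the law that $Z$ would have if the covariances between the principal components of different boxes were set to zero.

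\begin{lemma}\label{lem:cut}
Let $\mathcal T$ be the event that all the $B_i$ are tame. On $\mathcal T$,
\begin{equation}\label{eq:Z}
\|Z_i\|\le\ell_i^{\nu+1},\qquad\max_a\sup_{B_i}|f_a-\hat Z_{i,a}|\le2\ell_i^{-3/2}.
\end{equation}
Moreover $\P(\mathcal A)\le2^J\,\P^{\rm cut}(\mathcal A)$ for every event $\mathcal A\subset\mathcal T$.
\end{lemma}

\begin{proof}
Let $s=\max_j\ell_j^{-\nu-1}\|Z_j\|$, which we may assume is positive. Apply \eqref{eq:cross} with $h_j=Z_j/s$ for $j\ne i$, and with $h_i$ an arbitrary unit vector of $P_i$. This gives
\[
\|X_i-Z_i\|\le s\ell_i^{-3}.
\]
At an index where the maximum is attained, \eqref{eq:tame} gives $s\ell_i^{\nu+1}\le\ell_i^{\nu+1/2}+s\ell_i^{-3}$. Hence $s\le1$. Both bounds in \eqref{eq:Z} follow, the second because $f-\hat Z_i=R_{B_i}+\hat X_i-\hat Z_i$.

Let $G$ be the Gram matrix of the union of orthonormal bases of the $P_i$. The density of the law of $Z$ under $\P$, relative to its law under $\P^{\rm cut}$, is
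\[
(\det G)^{1/2}\exp\Big(-\tfrac12\sum_{i\ne j}\langle Z_i,Z_j\rangle\Big).
\]
By Hadamard's inequality $\det G\le1$. On $\mathcal T$ each $Z_i$ is attached to $B_i$, so by \eqref{eq:cross} the exponential is at most $\prod_i\exp(\ell_i^{-3}/2)\le2^J$.
\end{proof}

\subsection{A joint Wegner estimate}

\begin{lemma}\label{lem:wegner}
For $E\le E_0$, the probability that all the $B_i$ are tame and $E$-resonant is at most
\[
\prod_i\eta_{k_i}\ell_i^{(d+2)(\nu+3)}.
\]
\end{lemma}

\begin{proof}
Suppose that $B_i$ is tame and $r\le\ell_i$. Comparison with the Dirichlet Laplacian, using \eqref{eq:tame}, shows that $H_{\Lambda_r(x_i)}$ has at most $\ell_i^{d(\nu+3)}$ eigenvalues below $1$. Fix integers $r_i\le\ell_i$ and $m_i\le\ell_i^{d(\nu+3)}$, and let $\lambda_i$ be the $m_i$-th eigenvalue of $H_{\Lambda_{r_i}(x_i)}$. Consider the event
\[
\mathcal A=\mathcal T\cap\{|\lambda_i-E|\le2\eta_{k_i}\text{ for all }i\}.
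\]
By Lemma \ref{lem:cut} and a union bound over the $r_i$ and $m_i$, it suffices to prove that
\begin{equation}\label{eq:goal}
\P^{\rm cut}(\mathcal A)\le\prod_i4\eta_{k_i}\ell_i^{\nu+2}.
\end{equation}

Write $Z_i=\rho_i\theta_i$ with $\rho_i>0$ and $\|\theta_i\|=1$, and condition on $f^\perp$ and all the $\theta_i$. Under $\P^{\rm cut}$ the radii $\rho_i$ remain independent, and they have chi densities, which are bounded by $1$. It is thus enough to bound the Lebesgue measure of the set $S$ of those $\rho\in(0,\infty)^J$ for which $\mathcal A$ occurs. We claim that for $\rho,\rho'\in S$,
\begin{equation}\label{eq:expand}
\max_i|\lambda_i(\rho)-\lambda_i(\rho')|\ge s:=\max_i\ell_i^{-\nu-2}|\rho_i-\rho_i'|.
\end{equation}

This claim implies \eqref{eq:goal}. Indeed, it shows that the rescaled set $\{(\ell_i^{-\nu-2}\rho_i)_i:\rho\in S\}$ is the image of a subset of $\prod_i[E-2\eta_{k_i},E+2\eta_{k_i}]$ under a map that is $1$-Lipschitz for the maximum norm. Such a map sends the part of its domain in any cube into a cube of the same size, so it does not increase outer Lebesgue measure.

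To prove \eqref{eq:expand}, suppose that $s>0$. Let $i$ be an index at which the maximum defining $s$ is attained, and write $\ell=\ell_i$. By symmetry we may assume that $\rho_i'<\rho_i$. Put $t=1-\rho_i'/\rho_i\in(0,1)$. Since $\rho_i\le\ell^{\nu+1}$ by \eqref{eq:Z},
\begin{equation}\label{eq:t}
t\ge s\ell .
\end{equation}
Let $f$ and $\tilde f$ be the fields corresponding to $\rho$ and $\rho'$. Then
\[
\tilde f=f-t\hat Z_i+\sum_{j\ne i}(\rho_j'-\rho_j)\hat\theta_j .
\]
Apply \eqref{eq:cross} with $h_j=(\rho_j'-\rho_j)\theta_j/s$ for $j\ne i$, and $h_i=v_{y,a}$. It shows that on $B_i$ each component of the last sum is at most $s\ell^{-3}\le t\ell^{-4}$ in absolute value. Together with \eqref{eq:Z} this gives
\begin{equation}\label{eq:convex}
\tilde f=(1-t)f+te\quad\text{on }B_i,\qquad\text{where }|e|\le\ell^{-1}.
\end{equation}
By convexity, $|\tilde f|^2\le(1-t)|f|^2+t\ell^{-2}$ on $B_i$.

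Let $V,\tilde V$ be the two potentials. Let $K,\tilde K$ be the corresponding Dirichlet operators on $\Lambda_{r_i}(x_i)$, and let $\lambda,\tilde\lambda$ be their $m_i$-th eigenvalues.

\emph{The case of Theorem \ref{thm:neg}.} For both forms of the potential, \eqref{eq:convex} gives $\tilde V\ge(1-t)V-t/\ell$. Since $-\Delta\ge0$, it follows that $\tilde K\ge(1-t)K-t/\ell$. We have $\lambda\le E_0+2\eta_{k_i}\le-\kappa/2$. The min-max principle and \eqref{eq:t} now yield
\[
\tilde\lambda-\lambda\ge t(-\lambda-\ell^{-1})\ge t\kappa/4\ge s .
\]

\emph{The case of Theorem \ref{thm:pos}.} Now $\tilde K\le K-tV+t\ell^{-2}$. The box $B_i$ is not flat for $f$, and $V\ge0$, so \eqref{eq:poincare} gives $V\ge\ell^{-1/2}(c_*-K)$. Hence
\[
\tilde K\le(1+t\ell^{-1/2})K-t\ell^{-1/2}c_*+t\ell^{-2}.
\]
We have $\lambda\le E_0+2\eta_{k_i}\le c_*/2$. The min-max principle and \eqref{eq:t} yield
\[
\lambda-\tilde\lambda\ge t\ell^{-1/2}(c_*-\lambda)-t\ell^{-2}\ge\tfrac14c_*t\ell^{-1/2}\ge s.
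\]
This proves \eqref{eq:expand} in both cases.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:joint}}

\begin{proof}
If all the boxes are $E$-singular, the family can be partitioned into three subfamilies: one of wild boxes, one of flat boxes, and one of tame $E$-resonant boxes. For a fixed partition, let $p_1,p_2,p_3$ be the bounds for these three events given by Lemmas \ref{lem:wild}, \ref{lem:flat} and \ref{lem:wegner}. Their intersection has probability at most
\[
\min(p_1,p_2,p_3)\le p_1^{1/20}p_2^{1/20}p_3^{9/10}.
\]
Summing over the partitions, we obtain the bound
\[
\prod_i\Big(e^{-\ell_i/320}+\ell_i^{-N(\ell_i)/200}+\big(\eta_{k_i}\ell_i^{(d+2)(\nu+3)}\big)^{9/10}\Big).
\]
In each factor, the first two terms are at most $\eta_{k_i}$, by \eqref{eq:eta} and the definition of $A_k$. The third is at most $(\eta_{k_i}^{19/20})^{9/10}$, by the choice of $A_0$. Each factor is therefore at most $\eta_{k_i}^{4/5}$.
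\end{proof}

\appendix

\section{Flat boxes are rare}

We first show that for every $N$, the covariance matrix of $f_1(y_1),\dots,f_1(y_N)$ is nonsingular for almost every $(y_1,\dots,y_N)$. By induction and Fubini's theorem, it suffices to show that $\{y:v_{y,1}\in F\}$ is a null set for each finite-dimensional $F\subset\mathcal H$.

Suppose that this set has positive measure. Then for each $j\le d$ it contains infinitely many points on some line parallel to the $j$-th axis. A linear relation among the corresponding vectors shows that a nonzero exponential polynomial in $\xi_j$ vanishes almost everywhere with respect to the spectral measure of $f_1$. That measure is then carried by a countable set. So the covariance of $f_1$ is almost periodic and nonzero, contrary to \eqref{eq:hyp}.

Consequently there are numbers $\delta_N>0$ with the following property. Let $\mathcal G_N$ be the set of tuples in $\Lambda_0(0)^N$ whose covariance matrix has all its eigenvalues at least $\delta_N$. Then $\mathcal G_N$ has measure at least $1-2^{-N-1}$. For large $L$, define $N(L)$ to be the largest integer $N\le\log L$ with $\delta_N\ge L^{-1/8}$. This function is nondecreasing and tends to infinity.

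\begin{lemma}\label{lem:flat}
For a sparse family, the probability that all the $B_i$ are flat is at most $\prod_i\ell_i^{-N(\ell_i)/10}$.
\end{lemma}

\begin{proof}
Put $N_i=N(\ell_i)$. Choose a cell in each $B_i$; there are at most $\prod(3\ell_i)^d$ choices. Let $\mathcal G^i$ be the translate of $\mathcal G_{N_i}$ to the $i$-th cell. Let $F_i\subset\mathcal G^i$ be the set of tuples at all of whose points $|f_1|<\ell_i^{-1/4}$. If the chosen cell makes $B_i$ flat, then $F_i$ has measure at least $2^{-N_i}-2^{-N_i-1}=2^{-N_i-1}$.

Fix a tuple in each $\mathcal G^i$, and consider the covariance matrix of the values of $f_1$ at all these points. Its $i$-th diagonal block is at least $\ell_i^{-1/8}$. In any row of that block, the absolute values of the entries outside the block sum to at most $\ell_i^{-3}$. This follows from \eqref{eq:cross}, applied with $h_j$ a signed sum of the $N_j$ vectors belonging to $B_j$.

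The matrix therefore dominates the diagonal matrix with entries $\frac12\ell_i^{-1/8}$, and so has determinant at least $\prod(\frac12\ell_i^{-1/8})^{N_i}$. Bounding the Gaussian density by its maximum, we find that the fixed tuples all lie in the respective sets $F_i$ with probability at most $\prod(2\ell_i^{-3/16})^{N_i}$.

By Fubini's theorem and Markov's inequality, the probability in the lemma is at most
\[
\prod_i(3\ell_i)^d\,2^{N_i+1}\big(2\ell_i^{-3/16}\big)^{N_i}\le\prod_i\ell_i^{-N_i/10},
\]
since $N_i\ge40d$ and $L_0$ is large.
\end{proof}

\end{document}
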